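\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\odd}{\ \mathrm{odd}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand*{\lem}[1]{Lemma~\ref{#1}}
\newcommand*{\thm}[1]{Theorem~\ref{#1}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Ent}{Ent}

\title{Ballistic annihilation with random walk velocities is solvable and obeys the Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ballistic annihilation, particles move along the line at constant velocities and vanish in pairs when they meet. Exact solutions have been confined to two or three velocities. We solve the process when the initial velocities form a random walk, with discrete or continuous steps. The survivors at any time form an explicit renewal process. There is a phase transition at mean step zero, where (given third moments) the density is asymptotic to an explicit multiple of $1/t$. We then prove that, although collisions conserve neither mass nor momentum, the velocities of the survivors follow the entropy solution of the inviscid Burgers equation with the same initial data. It follows that a stationary Gaussian gas with a long correlation length cools like $t^{-1/3}$ over a polynomial range of times. Independent continuous velocities are not covered.
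\end{abstract}

\section{Introduction}
In ballistic annihilation, particles labelled by $i\in\Z$ start from points $x_i$ of the real line, listed in increasing order, and travel with constant velocities $v_i$. Two particles which meet are both removed. One would like to know how many particles remain at time $t$, and how they are moving.

Nearly all previous work takes the velocities to be independent. Elskens and Frisch \cite{EF85} solved the case of two velocities. Piasecki \cite{Pia95} reduced the general case to a closed equation for pairs of neighbours, which Droz, Rey, Frachebourg and Piasecki \cite{DRFP} analysed for three symmetric velocities, predicting that stationary particles survive when their proportion exceeds $1/4$. Haslegrave \cite{Has18} proved that the threshold is positive, by reversing intervals of the initial configuration, and Haslegrave, Sidoravicius and Tournier \cite{HST} went on to confirm the value $1/4$ and to find the decay of the densities. Junge and Lyu \cite{JL22} gave bounds for three asymmetric velocities.

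Continuous velocities are the natural choice for a gas, and are much less well understood. The physics literature \cite{BRL93,RDP98,KS01,Tri02} relies on simulations and scaling or Boltzmann approximations, which suggest that the density and the typical speed decay as powers of $t$. On the rigorous side, Sidoravicius and Tournier \cite{ST17} proved qualitative results for symmetric distributions, Broutin and Marckert \cite{BM20} found the law of the final number of survivors in a finite system, and Meisel \cite{Mei25} characterised the critical speed in the related bullet problem. As far as we know, the state at time $t$ has not been determined for any nontrivial infinite system with continuous velocities.

Krapivsky and Sire \cite{KS01} point out the contrast with ballistic aggregation, where colliding particles stick together. There, conservation of momentum leads to the inviscid Burgers equation $\partial_tU+U\partial_yU=0$, for which two kinds of random initial velocity are classical. One is white noise, which corresponds to independent velocities \cite{Gro89}. The other is Brownian motion, which corresponds to velocities with independent increments \cite{Sin92,CD98,Ber98}.

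We shall study annihilation with the second kind of initial condition. Let $x_0=v_0=0$, and let the pairs $(x_i-x_{i-1},v_i-v_{i-1})$ be independent copies of a pair $(g,d)$, where $g>0$, $\E g=1$, and $d$ is integrable and not constant. Write $H:=\E d$ and
\[S_i(t):=x_i+tv_i\,.\]
To exclude triple collisions we assume that $\P(S_k(t)=0)=0$ for all $k\geq1$ and $t>0$. This holds whenever $g$ and $d$ are independent and one of them has no atoms. It therefore covers Poisson starting positions with any step distribution, and integer starting positions with any continuous one.

We first solve this process exactly (\thm{exact}). In particular, the proportion of particles alive at time $t$ is
\[n(t)=\exp\Bigl(-2\sum_{k\odd}\frac{\P(S_k(t)\leq0)}{k}\Bigr)\,.\]
Some particles survive forever if $H>0$, all are gone by time $1/|H|$ if $H<0$, and $n(t)$ is of order $1/t$ if $H=0$ and third moments exist (\thm{phases}). Our main result, \thm{burgers}, is that for $H=0$, given exponential moments, the survivors follow the Burgers equation. The statement is pathwise: the two evolutions start from the same data, and they agree up to a relative error $t^{-1/4+o(1)}$. The probability of failure is so small that the result transfers to other initial conditions. In this way we obtain a deterministic hydrodynamic limit, and a cooling law with an explicit limiting distribution for a stationary Gaussian gas (\thm{limits}).

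Several ingredients have precedents. Equation \eqref{volterra} below is a version of Piasecki's closure. The function $\artanh$ was used to linearise the merging of three intervals in coarsening models where the shortest interval is removed first \cite{CP92,BDG94}. The preservation of independent increments parallels the theorem of Carraro and Duchon \cite{CD98} and Bertoin \cite{Ber98} for the Burgers equation, and the rearrangement in \lem{flip} is a relative of the reversal in \cite{Has18}.

\section{Results}
Write $[a,b]$ for the process containing only particles $a,\ldots,b$. By our assumption, the time at which the lines $S_i$ and $S_j$ cross has no atoms in $(0,\infty)$. Crossing times for non-overlapping intervals of labels are independent, so almost surely all collisions in any finite process involve two particles and occur at distinct times. We shall repeatedly use the following \emph{splitting property}: if $a\leq j\leq b$ then, for as long as $j$ is alive, $[a,b]$ consists of $[a,j]$ and $[j,b]$ running side by side. In particular, $j$ is alive in $[a,b]$ exactly when it is alive in both.

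Let $t_*=\infty$ if $H\geq0$ and $t_*=1/|H|$ otherwise. For $t<t_*$ the walk $(S_i(t))_{i\in\Z}$ has positive drift, so with positive probability $S_i(t)<0<S_j(t)$ for all $i<0<j$. In that case no line crosses that of particle $0$ by time $t$. By ergodicity there are infinitely many such particles in each direction. They cut the line into finite processes, which defines the infinite process, and its half-line versions, for $t<t_*$. Let $n(t)>0$ be the probability that a given particle is alive at time $t$.

We call a pair $e=(a,b)$ a \emph{link} at time $t$ if the particles alive in $[a,b]$ at that time are exactly $a$ and $b$, and we say that it \emph{closes} when $a$ and $b$ annihilate each other in $[a,b]$. Consecutive survivors in the infinite process form a link. We write $G_e:=x_b-x_a$ and $D_e:=v_b-v_a$, and call $b-a$ the \emph{size} of $e$ and $G_e+tD_e$ its \emph{gap} at time $t$. Define measures on triples $(k,x,v)$ by
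\begin{align*}
L_t&:=\sum\nolimits_{k\geq1}\P\bigl((k,x_k,v_k)\in\cdot\,,\ (0,k)\text{ is a link at time }t\bigr)\,,\\
A_t&:=\sum\nolimits_{k\geq1}\P\bigl((k,x_k,v_k)\in\cdot\,,\ (0,k)\text{ closes by time }t\bigr)\,,
\end{align*}
and let $F$ be the law of $(1,g,d)$.

The exact solution rests on the following identity.
\begin{lemma}\label{split}The measures $\sum_{m\odd}\frac1mL_t^{*m}$ and $A_t$ are the restrictions of $\sum_{k\odd}\frac1kF^{*k}$ to $\{x+tv>0\}$ and $\{x+tv\leq0\}$ respectively.\end{lemma}
\begin{proof}
Fix $|z|<1$ and $\alpha,\beta\in\R$. For a measure $M$, let $\hat M$ be the integral of $z^ke^{\mathrm{i}(\alpha x+\beta v)}$ against $M$. The function $t\mapsto\hat A_t$ is continuous and has bounded variation. Put
\[q(t):=\sum_{k\geq1}\E\bigl[z^ke^{\mathrm{i}(\alpha x_k+\beta v_k)};\ 0\text{ and }k\text{ are both alive in }[0,k]\text{ at time }t\bigr]\,.\]

Consider the first time $s$ at which one of $0$ and $k$ is annihilated in $[0,k]$. Either $(0,k)$ closes, or one of them collides with some $j$ where $0<j<k$. By splitting, the event that $0$ is the first to go, in a collision with $j$ at time $s$, is the event that $(0,j)$ closes at time $s$ while $j$ and $k$ are both alive in $[j,k]$. These two conditions concern disjoint sets of increments. The same applies at the other end, and so
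\begin{equation}q(t)=q(0)-\hat A_t-2\int_0^tq(s)\dd\hat A_s\,.\label{volterra}\end{equation}
It follows that $1+2q(t)=(1+2q(0))\exp(-2\hat A_t)$.

Splitting at every survivor gives $q(t)=\sum_{m\geq1}\hat L_t^m$, at least for $|z|<1/2$, when $|\hat L_t|<1$. Since $L_0=F$, we obtain
\begin{equation}\frac{1+\hat L_t}{1-\hat L_t}=\frac{1+\hat F}{1-\hat F}\,e^{-2\hat A_t}\,.\label{cayley}\end{equation}
Taking the logarithms which vanish at $z=0$ gives $\artanh\hat L_t+\hat A_t=\artanh\hat F$. Comparing coefficients of $z^k$ and inverting the Fourier transform,
\[\sum_{m\odd}\frac{L_t^{*m}}m+A_t=\sum_{k\odd}\frac{F^{*k}}k\,.\]
A link has positive gap, so $L_t$ and its convolution powers are carried by $\{x+tv>0\}$. If $(0,k)$ closes at time $s\leq t$ then $x_k>0$ and $x_k+sv_k=0$, so $A_t$ is carried by $\{x+tv\leq0\}$. The result follows.
\end{proof}

Let $\tau=\tau(t)$ be the first odd ladder epoch of the walk, that is,
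\[\tau:=\min\{k\odd:S_k(t)>S_j(t)\text{ for all }0\leq j<k\}\,.\]
Note that this definition takes no account of collisions.
\begin{theorem}\label{exact}Let $0<t<t_*$. Given that particle $0$ is alive at time $t$, the differences in label, starting position and velocity between successive survivors are independent copies of $(\tau,x_\tau,v_\tau)$. Moreover,
\begin{equation}n(t)=\frac1{\E\tau}=\exp\Bigl(-2\sum_{k\odd}\frac{\P(S_k(t)\leq0)}k\Bigr)\,.\label{density}\end{equation}\end{theorem}
\begin{proof}
Let $\eta$ be the first $k\geq1$ with $S_k(t)>0$, which is almost surely finite, and let $\chi(z):=\E[z^\eta e^{\mathrm{i}(\alpha x_\eta+\beta v_\eta)}]$. The Spitzer--Baxter identity (see \cite[XVIII.3]{Fel71}, and \cite{GS77} for vector-valued walks) states that
\[-\log(1-\chi(z))=\sum_{k\geq1}\frac{z^k}k\,\E\bigl[e^{\mathrm{i}(\alpha x_k+\beta v_k)};\ S_k(t)>0\bigr]\,.\]
By \lem{split}, the odd part of this series is $\artanh\hat L_t$. Hence
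\[\frac{1+\hat L_t}{1-\hat L_t}=\frac{1-\chi(-z)}{1-\chi(z)}\,,\qquad\text{that is,}\qquad\hat L_t=\frac{\chi_{\mathrm{odd}}}{1-\chi_{\mathrm{even}}}\,,\]
where $\chi_{\mathrm{odd}}$ and $\chi_{\mathrm{even}}$ are the odd and even parts of $\chi$. The last expression is the transform of any number of ladder steps of even duration followed by one of odd duration. Since $\P(\eta=1)>0$, the time $\tau$ is finite, and $L_t$ is the law of $(\tau,x_\tau,v_\tau)$.

By splitting, $i_0<\cdots<i_m$ are consecutive survivors exactly when $i_0$ is alive in $(-\infty,i_0]$, each $(i_{j-1},i_j)$ is a link, and $i_m$ is alive in $[i_m,\infty)$. These events are independent, and the probabilities of the first and last have product $n(t)$. Conditioning on $0$ being alive removes this factor, which proves the first statement. The survivors form a stationary set of labels, so $n(t)=1/\E\tau$.

Finally, set $\alpha=\beta=0$ in \eqref{cayley}, which now extends analytically to $|z|<1$. Multiplying by $1-z$ and letting $z\uparrow1$ shows that $-\frac12\log n(t)$ is the total mass of $A_t$, and this is given by \lem{split}.
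\end{proof}

We can now read off the phases of the process.
\begin{theorem}\label{phases}If $H>0$ then each particle survives forever with probability
\[\theta=\exp\Bigl(-2\sum_{k\odd}\frac{\P(v_k<0)}k\Bigr)>0\,.\]
If $H\leq0$ then almost surely every particle is annihilated before time $t_*$. If $H=0$, $d$ has variance $\sigma^2$, and $g$ and $d$ have third moments, then as $t\to\infty$
\[n(t)\sim\frac1{\sigma t}\exp\Bigl(\sum_{k\odd}\frac{1-2\P(v_k<0)}k\Bigr)\,.\]\end{theorem}
\begin{proof}
As $t\to\infty$ we have $\P(S_k(t)\leq0)\uparrow\P(v_k<0)$, which gives the formula for $\theta$. The series converges because $v_k\to+\infty$ \cite[XII.7]{Fel71}. Wald's identity gives $(1+Ht)\E\tau=\E S_\tau(t)\geq\E[S_1(t)^+]$, so if $H\leq0$ then $n(t)\to0$ as $t\uparrow t_*$.

For the last statement, let $Z$ be standard normal, let $\sigma_t^2\to\sigma^2$ be the variance of $d+g/t$, and put $m=1/(\sigma_tt)$. By the Berry--Esseen theorem,
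\[2\P(S_k(t)\leq0)=\P(Z^2\geq m^2k)+e_k(t)\,,\]
where $e_k(t)=O(k^{-1/2})$ uniformly for large $t$, and $e_k(t)\to2\P(v_k<0)-1$. Thus dominated convergence applies to $\sum e_k(t)/k$. Writing $\gamma$ for Euler's constant, the sum of $1/k$ over odd $k\leq K$ is $\frac12(\log2K+\gamma)+o(1)$, and $\E\log Z^2=-\gamma-\log2$. Taking $K=Z^2/m^2$ and averaging gives
\begin{equation}\sum_{k\odd}\frac{\P(Z^2\geq m^2k)}k=\log\frac1m+o(1)\quad\text{as }m\to0\,,\label{gauss}\end{equation}
and the result follows from \eqref{density}.
\end{proof}
\begin{remark}For integer positions and Gaussian steps, \eqref{density} and \eqref{gauss} give $n(t)\sim(1+Ht)/(\sigma t)$ whenever this quantity tends to $0$. So $\theta\sim H/\sigma$ as $H\downarrow0$. Also, the number of survivors per unit length at time $t$ is about $1/(\sigma t)$, however much the gas has been compressed. This suggests that two colliding streams have equal densities, so that the front between them moves at the average of their velocities, as a Burgers shock does.\end{remark}

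From now on we assume that $H=0$ and that $g+|d|$ has a finite exponential moment. Positive constants $c$ and $C$ may depend on the law of $(g,d)$ and may change from line to line. Let $\bar v$ be the piecewise linear function with $\bar v(x_i)=v_i$. For a continuous function $f(x)=o(x^2)$, the entropy solution of the Burgers equation with initial velocity $f'$ is given by the Hopf--Lax formula:
\begin{equation}\U[f](y,t):=\frac{y-b}t\,,\quad\text{where $b$ is the largest minimiser of }x\mapsto f(x)+\frac{(y-x)^2}{2t}\,.\label{hopf}\end{equation}
We shall compare $U_t(y):=\U[\int_0^\cdot\bar v](y,t)$ with the velocity $u_t(y)$ of the first survivor in $[y,\infty)$ at time $t$. The natural scales are $t^2$ for distance and $t$ for velocity. We begin with bounds on a single link.

\begin{lemma}\label{tails}For all $s,r>0$, with $\tau=\tau(s)$, we have $\P(S_\tau(s)\geq c(1+s))\geq c$ and
\[\P\bigl(S_\tau(s)>r(1+s)\bigr)+\P\bigl(\tau>r(1+s)^2\bigr)\leq Ce^{-c\sqrt r}\,.\]\end{lemma}
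\begin{proof}
The walk $Y_k=S_k(s)/(1+s)$ has drift $1/(1+s)$, and its steps have exponential tails uniformly in $s$. Also $\P(Y_1\geq c)\geq\P(g\geq c,\,d\geq c)\geq c$. On this event $\tau=1$, which gives the first claim.

Let $R(u):=\sum_{k\geq0}\P(\eta>k,\,Y_k\geq-u)$. By time reversal, $R$ is the renewal function of the weak descending ladder heights \cite[XII.2]{Fel71}. For large $s$ we have $\P(Y_1\leq-c)\geq c$, so $R(u)\leq C(1+u)$. For bounded $s$ the drift is bounded below, so $R(u)\leq\E\eta\leq C$. Hence
\[\P(Y_\eta>r)=\int_{[0,\infty)}\P(Y_1>r+u)\dd R(u)\leq Ce^{-cr}\,.\]
The number of ladder steps up to $\tau$ has a uniformly geometric tail. If $Y_\tau>r$ then either there are more than $\sqrt r$ of them, or one of the first $\sqrt r$ has height more than $\sqrt r$. This bounds the first probability. For the second, take $k=\lfloor r(1+s)^2\rfloor$. If $\tau>k$ then $S_\tau(s)>S_k(s)$, so either $S_\tau(s)>k/2$, which we have just bounded, or $S_k(s)\leq k/2$, which has probability at most $Ce^{-cr}$ by Bernstein's inequality.
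\end{proof}

For $e=(a,b)$, define the \emph{defect}
\[W_e:=\int_{x_a}^{x_b}\bar v(x)\dd x-G_e\,\frac{v_a+v_b}2\,.\]
An interval swallowed by a Burgers shock has defect $0$, which is how conservation of momentum appears in \eqref{hopf}. Our aim is to show that links have small defect.

Every link has a \emph{history}, which is an ordered ternary tree. A link of size $1$ is a leaf. Any other link $e=(a,b)$ is formed at some time $s$ by a collision between particles $i<j$, and its children are $e_1=(a,i)$, $e_2=(i,j)$ and $e_3=(j,b)$. Writing $G_l$ and $D_l$ for the increments over $e_l$, we have $W_e=W_{e_1}+W_{e_2}+W_{e_3}+w_e$, where
\begin{equation}2w_e=G_3(D_1+D_2)+G_2(D_1-D_3)-G_1(D_2+D_3)\,.\label{w}\end{equation}
Leaves have defect $0$, so $W_e=\sum_\nu w_\nu$, summed over the internal nodes $\nu$ of the history. Let $y_l=G_l+sD_l$ be the gaps at the moment of collision, so that $y_2=0$. On substituting $D_l=(y_l-G_l)/s$ in \eqref{w}, the terms quadratic in the $G_l$ cancel, leaving
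\begin{equation}2s\,w_e=y_1(G_2+G_3)-y_3(G_1+G_2)\,.\label{wgap}\end{equation}

The next lemma is our substitute for a conservation law.
\begin{lemma}\label{flip}For any pair $e=(a,b)$ and $r>0$, the probability that $e$ is a link at some time and $W_e^2>r^2\sum_\nu w_\nu^2$ is at most $2e^{-r^2/2}$.\end{lemma}
\begin{proof}
Take an ordered ternary tree $\mathcal T$ with $b-a$ leaves. Place the increments between $a$ and $b$ on the leaves in order, and give each node the sum $(G,D)$ of the increments below it. Then $e$ becomes a link with history $\mathcal T$ if and only if the following hold at each internal node $\nu$:
\begin{itemize}
\item the middle child has $D<0$, and so defines a time $s_\nu=-G/D>0$;
\item $s_\nu>s_{\nu'}$ for each child $\nu'$ which is not a leaf;
\item both outer children have $G+s_\nu D>0$.
\end{itemize}
This follows by induction from the splitting property, since a link persists until its gap reaches $0$.

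These conditions are unchanged if we exchange the two outer subtrees, together with their increments, at each node of some set $J$. Doing so gives a new tree $\mathcal T^J$ and a fixed permutation of the increments, and this permutation maps the event that the history is $\mathcal T$ onto the event that it is $\mathcal T^J$, preserving probability. Repeating the exchange at the corresponding nodes of $\mathcal T^J$ undoes it. Consequently, if we choose $J$ uniformly among all sets of internal nodes of the history, the law of the increments restricted to the event that $e$ becomes a link is preserved.

By \eqref{w}, an exchange at $\nu$ changes the sign of $w_\nu$ and does not affect the term at any other node. After the random exchange, $W_e$ is therefore a sum of the original $w_\nu$ with independent uniform signs, while $\sum w_\nu^2$ is unchanged. The result follows from Hoeffding's inequality.
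\end{proof}

Fix a small $\delta>0$, let $t$ be large, and put $\Lambda=t^\delta$ and $N=\lceil t^3\rceil$. We write $X\lesssim Y$ if $X\leq\Lambda^KY$ for large $t$, where $K$ is an absolute constant. An event is \emph{overwhelming} if it fails with probability at most $\exp(-t^c)$ for large $t$, where $c>0$ may depend on $\delta$. By \thm{exact} and \lem{tails}, the probability that none of $m$ consecutive particles is alive at time $t$ is at most $\sum_{k\geq m}\P(\tau>k)\leq\sum_{k\geq m}Ce^{-c\sqrt k/t}$. So it is overwhelming that there are survivors at time $t$ with labels in $[-N,-N/2]$ and in $[N/2,N]$. Choose one of each. We call a link \emph{relevant} if it lies between them and joins consecutive survivors of the infinite process at some time $s\leq t$. By Bernstein's inequality, it is also overwhelming that
\begin{equation}\begin{aligned}|x_j-x_i-(j-i)|+|v_j-v_i|&\leq\Lambda|j-i|^{1/2}&&\text{for }|i|,|j|\leq N\,,\\
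|x_j-j|+|v_j|&\leq|j|^{3/5}&&\text{for }|j|>N\,.\end{aligned}\label{walk}\end{equation}

\begin{lemma}\label{defect}It is overwhelming that the following all hold.
\begin{enumerate}
\item[(a)] Whenever a relevant link is formed at a time $s\geq1$, its children have gaps $\lesssim s$.
\item[(b)] At time $t$, every relevant link present has gap $\lesssim t$ and $G_e\lesssim t^2$.
\item[(c)] Every relevant link has $|W_e|\lesssim G_e\sqrt t$.
\end{enumerate}\end{lemma}
\begin{proof}
Fix $-N\leq i<j\leq N$ and condition on the increments between them, which determine the time $s$, if any, at which $(i,j)$ closes. The expected number of links $(a,i)$ or $(j,b)$ at time $s$ with gap more than $\Lambda(1+s)$ is then twice the $L_s$-measure of such gaps. By \lem{tails} this is at most $Ce^{-c\sqrt\Lambda}$, and summing over $i$ and $j$ proves (a).

Call $t$, and each power of two in $[1,t]$, a \emph{checkpoint}. At a checkpoint $s$, the expected number of chains of $m$ successive links which start from a given label and have specified properties is given by $L_s^{\otimes m}$. So, by \lem{tails}, it is overwhelming that at every checkpoint $s$ each relevant link has gap $\lesssim s$ and size $\lesssim s^2$, and that among any $\lceil\Lambda\rceil$ successive relevant links there is a gap of at least $cs$. By \eqref{walk}, these links have $G_e\lesssim s^2$. In particular, (b) holds.

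We next bound the depth of a history. Let $s<s'\leq2s$ be successive checkpoints, and let $(a,b)$ be a relevant link at time $s'$. The distance between $a$ and $b$ is an affine function of time which is $\lesssim s^2$ at times $0$ and $s'$, and hence at time $s$. By the lower bound on gaps, the number of particles between them which are alive at time $s$ is $\lesssim s$. So the number of collisions between $a$ and $b$ during $(s,s']$ is $\lesssim s$. Links at time $1$ have size $\lesssim1$. Summing over checkpoints, the history of any relevant link has depth $\lesssim t$.

Every node $\nu$ has $|w_\nu|\lesssim G_\nu$. For nodes formed after time $1$ this follows from \eqref{wgap} and (a). Earlier nodes have size $\lesssim1$, and it follows from \eqref{w} and \eqref{walk}. Nodes at the same depth in the history of $e$ do not overlap, so the sum of $G_\nu^2$ over them is at most $G_e^2$. Hence $\sum_\nu w_\nu^2\lesssim tG_e^2$. Applying \lem{flip} with $r=\Lambda$ to each pair in $[-N,N]$ proves (c).
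\end{proof}

Put $S(x,s):=x+s\bar v(x)$. The mean of $S(\cdot,s)$ over $[x_a,x_b]$, for $e=(a,b)$, is
\begin{equation}m_e(s)=\frac{S_a(s)+S_b(s)}2+s\,\frac{W_e}{G_e}\,.\label{mean}\end{equation}
So \lem{defect} controls integrals of $S$ over whole links. To identify the minimiser in \eqref{hopf} we also need a one-sided bound on integrals over parts of links. For $x\in[x_a,x_b]$, let
\[\Gamma_e(x,s):=\int_{x_a}^x\bigl(S(x',s)-m_e(s)\bigr)\dd x'\,,\]
which vanishes at both ends of the interval.

\begin{lemma}\label{partial}If \eqref{walk} and the bounds in the proof of \lem{defect} hold, then $-\Gamma_e(x,t)\lesssim t^{7/2}$ for every relevant link $e=(a,b)$ present at time $t$ and every $x\in[x_a,x_b]$.\end{lemma}
\begin{proof}
By continuity we may assume that $x$ is not a starting position. Follow the link containing $x$ as $s$ increases from $1$ to $t$, and track $\Gamma(x,s)/s$. At time $1$ its absolute value is $\lesssim1$. While the link remains equal to some $(i,j)$, the quantity is a constant minus $(x-x_i)(x_j-x)/(2s)$, and so it increases.

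Suppose that at time $s$ the current link $e'$ becomes a child of $e''$. By \eqref{mean} and parts (a) and (c) of \lem{defect}, the means of all three children are at distance $\lesssim s\sqrt t$ from the point of collision, and hence so is $m_{e''}(s)$. The difference $\Gamma_{e''}-\Gamma_{e'}$ is affine on the interval of $e'$, and equals $\Gamma_{e''}$ at its two ends. At either end, $\Gamma_{e''}$ is, up to sign, the integral of $S-m_{e''}$ over the other children on that side. Therefore $\Gamma(x,s)/s$ changes by an amount $\lesssim(G_{e''}-G_{e'})\sqrt t$. These bounds telescope to a total $\lesssim G_e\sqrt t\lesssim t^{5/2}$, as required.
\end{proof}

\begin{theorem}\label{burgers}For every $\varepsilon>0$ there is $c>0$ such that, for large $t$ and $h=t^{7/4+\varepsilon}$, the following holds with probability at least $1-\exp(-t^c)$. For all $|y|\leq t^{2+c}$ there is a survivor in $[y,y+h]$ at time $t$, and
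\[U_t(y+h)-\frac{3h}t\leq u_t(y)\leq U_t(y-h)+\frac{3h}t\,.\]\end{theorem}
\begin{proof}
Assume that the overwhelming events above occur, and let $|y|\leq\Lambda t^2$. Put $\Psi(x)=\int_0^xS(x',t)\dd x'$ and $\Psi^*(y)=\max_x(yx-\Psi(x))$. By \eqref{hopf}, $U_t(y)=(y-b(y))/t$, where $b(y)$ is the largest maximiser, and this satisfies $S(b(y),t)=y$. Let $a$ be the first survivor in $[y,\infty)$.

By \eqref{walk}, $|S_j(t)-j|\leq|j|/2$ whenever $|j|\geq\Lambda^3t^2$. So $y$ lies in the gap of a relevant link, which gives $0\leq S_a(t)-y\lesssim t$. The same bound shows that $|x_a|$ and $|b(y)|$ are at most $2\Lambda^3t^2$. For small $\delta$, the interval between them is therefore covered by relevant links present at time $t$.

We claim that $x_a$ is almost a maximiser, in the sense that
\begin{equation}\Psi^*(y)-\bigl(yx_a-\Psi(x_a)\bigr)=\int_{x_a}^{b(y)}\bigl(y-S(x,t)\bigr)\dd x\lesssim t^{7/2}\,.\label{almost}\end{equation}
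Replace $S(x,t)$ in the integral by the mean $m_e(t)$ of the link containing $x$. Whole links are unaffected, and whichever side of $x_a$ the point $b(y)$ lies on, the original integral equals the new one minus $\Gamma_e(b(y),t)$, where $e$ is the link containing $b(y)$. \lem{partial} bounds this correction from above. By \eqref{mean} and \lem{defect}, links to the right of $a$ have $y-m_e(t)\lesssim t^{3/2}$, and links to the left have $m_e(t)-y\lesssim t^{3/2}$. Since $|b(y)-x_a|\lesssim t^2$, this proves \eqref{almost}.

Choose $\delta$ so small that the left-hand side of \eqref{almost} is at most $h^2$ and $S_a(t)\leq y+h$. Then
\[h\,b(y+h)\geq\Psi^*(y+h)-\Psi^*(y)\geq(y+h)x_a-\Psi(x_a)-\Psi^*(y)\geq hx_a-h^2\,,\]
so $x_a\leq b(y+h)+h$. In the same way $x_a\geq b(y-h)-h$. Since $u_t(y)=(S_a(t)-x_a)/t$, the result follows.
\end{proof}

We finish with three scaling limits, of which the last two concern velocities which are not a random walk. Let $B$ be a two-sided standard Brownian motion.
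\begin{theorem}\label{limits}There is $\kappa>0$ such that the following hold.
\begin{enumerate}
\item[(i)] In the setting of \thm{burgers}, the finite-dimensional distributions of $(t^{-1}u_{st}(t^2y))_{y\in\R,s>0}$ converge to those of $\U[\sigma\int_0^\cdot B](y,s)$, jointly with the convergence of $t^{-1}\bar v(t^2\,\cdot)$ to $\sigma B$.
\item[(ii)] Let $\phi$ be Lipschitz and compactly supported, with $\phi(0)=0$, and let $\ell=t^{2+\kappa}$. Let $x_i=i$, and let $v_i$ be $(\ell/t)\phi(i/\ell)$ plus a random walk with standard normal steps. Then $(t/\ell)u_t(\ell y)$ converges in probability to $\U[\int_0^\cdot\phi](y,1)$ at every point $y$ where the latter is continuous.
\item[(iii)] Let $x_i=i$, and let $(v_i)$ be a centred stationary Gaussian sequence with $\E v_iv_j=(1-1/\xi)^{|i-j|}$. Suppose that $\xi\to\infty$ and $t/\xi\to\infty$, with $t\leq\xi^{1+\kappa}$, and let $\ell=(2\xi t^2)^{1/3}$. Then the finite-dimensional distributions of
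\[\Bigl(\frac t{2\xi}\Bigr)^{1/3}u_t(\ell y)\]
converge to those of the white noise solution $\U[B](y,1)$.
\end{enumerate}\end{theorem}
\begin{remark}In (iii), the limit at $y=0$ has the law of the minimiser of $B(x)+x^2/2$. This is a rescaling of Chernoff's distribution, whose density Groeneboom \cite{Gro89} expressed in terms of Airy functions.\end{remark}
\begin{proof}
Take $\varepsilon=1/8$ in \thm{burgers}, and let $\kappa=\min(c/7,1/31)$. In (i), put $\ell=t^2$. We show below that in each case the conclusion of \thm{burgers} holds at $\ell y$, with $h=o(\ell)$ and probability tending to $1$. Granting this, it suffices to find the limit of
\[\frac t\ell\,U_{st}(\ell y\pm h)=\U[f](y\pm h/\ell,s)\,,\qquad f(x):=\frac t{\ell^2}\int_0^{\ell x}\bar v\,,\]
where $s=1$ in (ii) and (iii). The function $f$ converges in law, locally uniformly, to $\sigma\int_0^\cdot B$, $\int_0^\cdot\phi$ and $B$ respectively. In (i) and (ii) this follows from Donsker's theorem. In (iii), $f$ is Gaussian, its covariances converge, and $\E(f(x)-f(x'))^2\leq C|x-x'|$. Maximal inequalities on dyadic intervals show in each case that $\sup_{|x|\geq K}|f(x)|/x^2\to0$ in probability as $K\to\infty$, uniformly in the parameters, so the minimisers in \eqref{hopf} are tight. They therefore converge, jointly with $f$, provided the limiting minimiser is unique. In (ii) this is the continuity assumption. In (i) and (iii) it holds because a continuous Gaussian process whose increments have nonzero variance almost surely has at most one minimiser \cite[Lemma 2.6]{KP90}.

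This proves (i). For the other cases we use the entropy inequality
\[\P'(E)\leq\frac{\Ent(\P'\mid\P)+\log2}{\log(1/\P(E))}\,,\]
where $\Ent$ denotes relative entropy. It shows that the conclusion of \thm{burgers} holds with probability tending to $1$ under any law of the increments whose entropy relative to a standard Gaussian walk is $o(t^c)$. In (ii), $O(\ell)$ of the steps have their means shifted by $O(1/t)$, so the entropy is $O(t^\kappa)$, as required.

For (iii), put $\lambda^2=1-(1-1/\xi)^2\in[1/\xi,2/\xi]$, and pass to velocities $\tilde v_i=v_i/\lambda$ and time $T=\lambda t$. Then $\xi\leq T^2\leq2\xi^{1+2\kappa}$ and $\ell=o(T^2)$, and $h=T^{15/8}=o(\xi)=o(\ell)$. Reading away from $0$ in either direction, each step of $\tilde v$ is a standard normal variable plus a drift of $-1/\xi$ times the current value. Modify the sequence by omitting the drift for $|i|>M:=\xi^{1+3\kappa}$. Conditioning on $\tilde v_0$ and using convexity, the modified increments have relative entropy
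\[O\bigl(M\,\E\tilde v_0^2/\xi^2\bigr)=O(\xi^{3\kappa})=o(T^c)\,.\]
Subtracting $\tilde v_0$ from all velocities translates both evolutions by $T\tilde v_0$, which is $O(T^2)$ in probability. So the required conclusion holds for the modified sequence.

It remains to check that the modification has no effect in $[-T^2,T^2]$ up to time $T$. With probability tending to $1$, both sequences satisfy $|\tilde v_i|\leq V+|i|/(4T)$ for all $i$, where $V=T\log\xi$. A line passing through a position $y$ during $[0,T]$ then has speed at most $2V+|y|/T$. Whether a particle is alive depends only on whether the particles which crossed its line earlier were alive at those crossings, and so on backwards in time. Any such chain of dependence traces a path along the lines, so by Gronwall's inequality it involves only particles with $|i|=O(VT)=o(M)$. (Allowing $V$ to be random, this also shows that the stationary process is well defined.) Likewise, the minimisers in \eqref{hopf} are the feet of characteristics through $(y,T)$, and so lie within $O(VT)$ of the origin. The two sequences agree there, which completes the proof.
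\end{proof}

For random walk velocities, Theorems \ref{exact} and \ref{burgers} answer both of our opening questions: the first gives the exact law of the survivors, and the second locates them in terms of the initial data. We have not determined the decay exponents for independent continuous velocities, since \lem{split} and \lem{flip} both use the freedom to permute increments. Nor do we expect the exponent $1/3$ in \thm{limits}(iii) to persist for all time when $\xi$ is fixed. Heuristically, the Burgers description needs many survivors between neighbouring large shocks, and the gas eventually becomes too dilute for this; simulations with independent velocities suggest an exponent near $0.2$ \cite{RDP98,Tri02}.

\end{document}
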